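\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\io{\int_{\Omega}}
\def\sob{W^{1,p}_{0}(\Omega)}
\def\sobl{W^{1,p}_{\rm loc}(\Omega)}
\def\lloc{L^{1}_{\rm loc}(\Omega)}
\def\eps{\varepsilon}

\begin{document}

\title[A sharp comparison principle for infinite energy solutions]{A sharp comparison principle for infinite energy solutions of singular elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare positive sub- and supersolutions of $-\Delta_p u=F(x,u)$ in an arbitrary bounded open subset of $\R^N$, when $F(x,s)s^{1-p}$ decreases in $s$ and the energy may be infinite. Nothing global is asked of the supersolution. For the subsolution, finite energy is replaced by the divergence of two series built on its dyadic level sets. For $1<p<N$ this test is optimal in every bounded domain. For the Dirichlet problem associated with
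\[
-\Delta_p u=\frac{f}{u^\gamma}+gu^q,\qquad \gamma\ge0,\quad f,g\ge 0,\quad f\not\equiv0,
\]
we obtain uniqueness with no summability assumption on the data if $q<p-1$. If $q=p-1$ and $p<N$, uniqueness holds for $g\in L^r$ with $r>N/p$, and it can fail for $r=N/p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns comparison and uniqueness for a class of problems whose prototype is
\begin{equation}\label{model}
\begin{cases}
\displaystyle -\Delta_p u=\frac{f}{u^\gamma}+gu^q & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is open and bounded, $p>1$, $\gamma\ge0$, $0\le q\le p-1$, and $f,g$ are nonnegative. Solutions of \eqref{model} often have \textit{infinite energy}, that is, they do not belong to $\sob$. This happens near the boundary when $\gamma$ is large, and where $u$ is large when the data have low summability. Such solutions are our main concern.

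\medskip

We first review what is known, beginning with $f\equiv0$. Brezis and Oswald \cite{bros} proved uniqueness of bounded positive solutions in $H^1_0(\Omega)$ for sublinear equations, and D\'iaz and Sa\'a \cite{ds} extended their method to the $p$-Laplacian. Solutions of infinite energy for rough $g$ were constructed in \cite{bo1}. In the whole space, uniqueness is due to Brezis and Kamin \cite{bk} for $p=2$ and bounded solutions. Phuc and Verbitsky \cite{pv} proved it for reachable solutions of $-\Delta_pu=\sigma u^q+\mu$ in $\R^N$, with $q<p-1$, by means of two-sided potential estimates.

When $g\equiv0$, the energy is infinite even for smooth positive data if $p=2$ and $\gamma\ge3$, see \cite{lm}. Existence for integrable $f$ is proved in \cite{bo}. Uniqueness results outside $\sob$ can be found in \cite{cst,ddo,op2}. They all use the fact that the right-hand side is nonincreasing in $u$.

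\medskip

For the mixed problem, two results are closest to ours. Durastanti and Oliva \cite[Theorem 2.2]{do} proved a comparison principle for solutions in $\sob$, $1<p<N$, of
\[
-\Delta_pu=F(x,u),
\]
where $F$ is any nonnegative Carath\'eodory function such that
\begin{equation}\label{introbo}
s\mapsto F(x,s)s^{1-p}\ \text{ is strictly decreasing for a.e. }x\in\Omega.
\end{equation}
Their theorem was recently extended to the Finsler $p$-Laplacian in \cite{eov}, again for finite energy solutions. Santos and Santos \cite[Theorem 2.1]{ss} compare sub- and supersolutions in $\sobl$, with $(u-\eps)^+\in\sob$ for the subsolution. They treat only \eqref{model} with $q<p-1$, and assume $f+g>0$, $g\in L^{(p^*/(1+q))'}(\Omega)$ and a summability condition on $f$ depending on $\gamma$.

Finite energy cannot simply be deleted from the theorem of \cite{do}. A classical example is $-\Delta u=1+\lambda|x|^{-2}u$ in the unit ball, with $N\ge3$ and $0<\lambda<(N-2)^2/4$. If $\alpha_-<\alpha_+$ are the roots of $\alpha(N-2-\alpha)=\lambda$, any positive multiple of $|x|^{-\alpha_+}-|x|^{-\alpha_-}$ can be added to a solution.

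\medskip

Our purpose is to determine how much energy is compatible with comparison. Under \eqref{introbo} alone, with no sign condition on $F$, we show that a subsolution $u$ lies below every positive supersolution as soon as
\begin{equation}\label{introtest}
\sum_{j\le0}\frac1{1+e_j}=\sum_{j\ge0}\frac1{1+e_j}=\infty,\qquad e_j=\int_{\{2^j<u\le2^{j+1}\}}|\nabla u|^p.
\end{equation}
Finite energy means $\sum e_j<\infty$, whereas \eqref{introtest} allows $e_j$ to grow like $|j|\log|j|$. Moreover, only the nearly $(p-1)$-homogeneous part of $F$ has to be counted. In Theorem \ref{comparison}, $e_j$ may be replaced by a quantity which vanishes if $F^+(x,s)s^{-\theta}$ is nonincreasing for some $\theta<p-1$. This theorem contains the comparison principles of \cite{do} and \cite{ss}. Theorem \ref{uncond} gives a condition on $F$ under which no test on $u$ is needed. It covers \eqref{model} for $q<p-1$ and arbitrary data, and for $q=p-1$ and $g\in L^r(\Omega)$ with $r>\max(1,N/p)$.

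These results are sharp for $1<p<N$. In every bounded domain, uniqueness fails in each growth class for which one of the two series converges (Theorem \ref{sharp}). In a ball it also fails for some $g\in L^{N/p}(\Omega)$ (Theorem \ref{endpoint}).

\medskip

The proof has two parts. The first uses the test functions of \cite{bros,ds,do}, that is, the Picone inequality \cite{ah}, with a cut-off depending on $u$. These cut-offs are null sequences in the sense of the criticality theory of \cite{pt,ptt}, and they are optimized as in the recurrence test of Nash-Williams \cite{nw}. The second part is the main new step (Lemma \ref{energy}). It bounds the energy on the set where the subsolution exceeds a multiple of the supersolution. It combines a Picone-type inequality whose test functions are homogeneous of degree zero with a shift of the supersolution, which is suggested by the change of unknown $\int_0^u ds/s^\theta$ in \cite{bk}.

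\medskip

Section \ref{S2} contains the comparison principles and their proofs. In Section \ref{S3} we apply them to \eqref{model} and construct the counterexamples.

\subsection{Notation}

Throughout, $\Omega\subset\R^N$ is open and bounded, $N\ge1$, and $1<p<\infty$ unless otherwise stated. No regularity of $\partial\Omega$ is assumed. We write $|E|$ for the measure of a set, $r'$ for the conjugate exponent of $r$, $s^+=\max(s,0)$, and $T_k(s)=\min(s,k)$ for $s\ge0$. The letter $C$ denotes positive constants which may change from one occurrence to the next.

We denote by $\mathcal T(\Omega)$ the set of measurable functions $w$, with $0<w<\infty$ a.e., such that $T_k(w)\in\sobl$ for all $k>0$. As in \cite{b6}, $\nabla w$ is defined as $\nabla T_k(w)$ on $\{w<k\}$.

For $\xi,\zeta\in\R^N$ we set
\[
A(\xi)=|\xi|^{p-2}\xi,\qquad M(\xi,\zeta)=(A(\xi)-A(\zeta))\cdot(\xi-\zeta).
\]
The function $M$ is continuous, $p$-homogeneous, and positive for $\xi\ne\zeta$. By compactness, for each $\sigma>0$,
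\begin{equation}\label{M1}
|\xi|^p+|\zeta|^p\le C_\sigma M(\xi,\zeta)\qquad\text{whenever }|\xi-\zeta|\ge\sigma|\xi|.
\end{equation}
Taking $\sigma=1$, we deduce
\begin{equation}\label{M2}
|\zeta|^{p-1}\le C\big(M(\xi,\zeta)^{1/p'}+|\xi|^{p-1}\big)\qquad\text{for all }\xi,\zeta\in\R^N.
\end{equation}

\section{Comparison and uniqueness beyond finite energy}\label{S2}

Let $F:\Omega\times(0,\infty)\to\R$ be a Carath\'eodory function, and consider
\begin{equation}\label{pb}
\begin{cases}
-\Delta_pu=F(x,u) & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
A \textit{test function for} $w\in\mathcal T(\Omega)$ is a nonnegative $\varphi\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ which has compact support in $\Omega$ and vanishes a.e. on $\{w>k\}$ for some $k$.

\begin{defin}\label{def}
A function $v\in\mathcal T(\Omega)$ is a \textit{supersolution} of \eqref{pb} if there is $b\in\lloc$, with $b\ge F(x,v)$, such that
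\begin{equation}\label{super}
\io A(\nabla v)\cdot\nabla\varphi\ge\io b\varphi\qquad\text{for every test function $\varphi$ for $v$.}
\end{equation}
A function $u\in\mathcal T(\Omega)$ is a \textit{subsolution} if there is $a\in\lloc$, with $a\le F(x,u)$, such that
\begin{equation}\label{sub}
\io A(\nabla u)\cdot\nabla\varphi\le\io a\varphi\qquad\text{for every test function $\varphi$ for $u$,}
\end{equation}
and if
\begin{gather}
T_k((u-\eps)^+)\in\sob\qquad\text{for all }k,\eps>0,\label{bc}\\
\lim_{k\to\infty}\frac1k\int_{\{k<u<2k\}}|\nabla u|^p=0.\label{ren}
\end{gather}
A \textit{solution} is a function $u$ which is both a subsolution and a supersolution, with $a=b=F(x,u)$.
\end{defin}

\begin{remark}
By mollification, a positive distributional solution $u\in\sobl$ with $F(x,u)\in\lloc$ is a solution in this sense if $(u-\eps)^+\in\sob$ for all $\eps>0$. This is the case if $u^\beta\in\sob$ for some $\beta\ge1$. Positive renormalized solutions \cite{dmop} with $F(x,u)\in L^1(\Omega)$ are also included.

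Condition \eqref{bc} is the boundary condition. Condition \eqref{ren} is the usual one for renormalized solutions, and it excludes hidden concentrated sources. Without it, for $p\le N$, the radial solution of $-\Delta_pu=1+\delta_0$ in a ball would count as a solution for $F\equiv1$.
\end{remark}

We use the following weakened form of \eqref{introbo}.
\begin{itemize}
\item[(H)] For a.e. $x\in\Omega$ the function $s\mapsto F(x,s)s^{1-p}$ is nonincreasing. Moreover, either it is strictly decreasing for a.e. $x$, or else $F\ge0$ and each connected component of $\Omega$ contains a set of positive measure on which it is strictly decreasing.
\end{itemize}
For $0\le\theta<p-1$ we define the \textit{defect}
\[
R_\theta(x,t)=\sup_{0<s\le t}\Big[F^+(x,t)-\Big(\frac ts\Big)^\theta F^+(x,s)\Big].
\]
It satisfies $0\le R_\theta\le F^+$, is nonincreasing in $\theta$, and vanishes if $F^+(x,s)s^{-\theta}$ is nonincreasing in $s$. For a subsolution $u$ and $j\in\Z$ we put
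\[
e_j(u)=\int_{\{2^j<u\le2^{j+1}\}}|\nabla u|^p,\qquad d_j(u)=2^j\int_{\{u>2^j\}}R_\theta(x,u),\qquad \mathcal E_j(u)=\min\{e_j(u),d_j(u)\}.
\]
By \eqref{bc}, $e_j(u)$ is finite. The value $d_j(u)=\infty$ is allowed. Our main result is the following.

\begin{theorem}[Comparison Principle]\label{comparison}
Assume {\rm(H)}. Let $u$ be a subsolution of \eqref{pb} such that, for some $\theta\in[0,p-1)$,
\begin{equation}\label{test}
\sum_{j\le0}\frac1{1+\mathcal E_j(u)}=\infty\qquad\text{and}\qquad\sum_{j\ge0}\frac1{1+\mathcal E_j(u)}=\infty.
\end{equation}
Then $u\le v$ a.e. in $\Omega$ for every supersolution $v$.
\end{theorem}

If the defect is moderate, nothing has to be checked on $u$.

\begin{theorem}\label{uncond}
Assume {\rm(H)}. Suppose that, for some $\theta\in[0,p-1)$,
\begin{equation}\label{defect}
R_\theta(x,s)\le\frac{g_0(x)}s+g_1(x)s^{p-1}\qquad\text{for a.e. $x\in\Omega$ and all $s>0$,}
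\end{equation}
where $0\le g_0\in L^1(\Omega)$, $0\le g_1\in L^r(\Omega)$ and $r>\max(1,N/p)$. Then $u\le v$ a.e. in $\Omega$ for every subsolution $u$ and every supersolution $v$.
\end{theorem}

Exchanging the roles of two solutions gives uniqueness.

\begin{corollary}[Uniqueness]\label{uniq}
Assume {\rm(H)}. At most one solution of \eqref{pb} satisfies \eqref{test}, and such a solution lies below all the others. If \eqref{defect} holds, then \eqref{pb} has at most one solution.
\end{corollary}

\begin{remark}\label{remlog}
Condition \eqref{test} holds if $uR_\theta(x,u)\in L^1(\Omega)$, since $d_j(u)$ is then bounded. It also holds if
\begin{equation}\label{log2}
\liminf_{k\to\infty}\frac1{(\log k)^2}\int_{\{1/k<u<k\}}|\nabla u|^p<\infty.
\end{equation}
Indeed, in that case $\sum_{|j|<2n}e_j\le Cn^2$ for infinitely many $n$. For these $n$, the Cauchy--Schwarz inequality gives $\sum_{n\le\pm j<2n}(1+e_j)^{-1}\ge n^2/(n+Cn^2)$, so neither series converges.

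To recover \cite[Theorem 2.2]{do}, let $u,v\in\sob$ solve the problems with data $G_1\le G_2$. Take as $F$ whichever of $G_1,G_2$ satisfies \eqref{introbo}, and put $a=G_1(x,u)$ and $b=G_2(x,v)$.
\end{remark}

\subsection{Proof of the comparison principles}

In this subsection (H) is in force, $u$ is a subsolution and $v$ is a supersolution. For $\lambda\ge1$ we set
\[
D_\lambda=\{u>\lambda v\},\qquad e_j^\lambda=\int_{D_\lambda\cap\{2^j<u\le2^{j+1}\}}|\nabla u|^p.
\]
Almost everywhere in $D_1$ we have
\begin{equation}\label{ab1}
\frac a{u^{p-1}}\le\frac{F(x,u)}{u^{p-1}}\le\frac{F(x,v)}{v^{p-1}}\le\frac b{v^{p-1}}
\end{equation}
and, for $0\le\theta<p-1$,
\begin{equation}\label{ab2}
a\le\Big(\frac uv\Big)^\theta b+R_\theta(x,u).
\end{equation}
Where $F(x,v)\ge0$, \eqref{ab2} follows from the definition of $R_\theta$. Where $F(x,v)<0$, it follows from $F(x,u)\le(u/v)^{p-1}F(x,v)\le(u/v)^\theta F(x,v)$.

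\medskip

We shall use the following construction twice. A \textit{cut-off} is a Lipschitz, piecewise $C^1$ function $\eta:(0,\infty)\to[0,1]$ with compact support. By \eqref{bc}, $\eta(u)\in\sob$. Choose $\varphi_n\in C^1_c(\Omega)$ converging to $\eta(u)$ in $\sob$ and a.e., and let
\begin{equation}\label{phin}
\phi_n=\min\{\eta(u),\varphi_n^+\}.
\end{equation}
These functions have compact support and converge to $\eta(u)$ in $\sob$ and a.e. They all vanish, together with their gradients, outside a fixed set $\{1/\ell<u<\ell\}$, on which $|\nabla u|^p$ is integrable.

Next, let $\psi$ be smooth and increasing on $[0,\infty)$, with $\psi(s)>s$, and put
\begin{equation}\label{wy}
w=\psi(v),\qquad y=\frac wu,\qquad\xi=\nabla u,\qquad\zeta=\frac{\nabla w}y.
\end{equation}
Then
\begin{equation}\label{grady}
u\nabla y=y(\zeta-\xi),\qquad A(\nabla w)=y^{p-1}A(\zeta).
\end{equation}
The functions $P,Q$ used below vanish outside $\{y<1,\ \phi_n>0\}$. On this set $\psi(0)\le w<u<\ell$ and $v<\ell$. Thus $P$ and $Q$ are obtained from $\phi_n$, $T_\ell(u)$ and $T_\ell(v)$ by sums, products and compositions with Lipschitz functions of one variable. They are therefore test functions for both $u$ and $v$.

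\begin{lemma}\label{picone}
Let $B(s,h)=|s+h|^p-s^p-ps^{p-1}h$ for $s\ge0$ and $h\in\R$. For every $\lambda\ge1$ and every cut-off $\eta$,
\begin{equation}\label{pic}
\int_{D_\lambda}\eta(u)^p\left[p\lambda^pv^pM\Big(\frac{\nabla u}u,\frac{\nabla v}v\Big)+\Big(\frac b{v^{p-1}}-\frac a{u^{p-1}}\Big)(u^p-\lambda^pv^p)\right]
\le\int_{D_\lambda}B\big(\eta(u),u\eta'(u)\big)|\nabla u|^p.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=\phi_n$ be given by \eqref{phin}. Use \eqref{wy} with $\psi(s)=\lambda(s+\eps)$, $\eps>0$, and set
\[
P=\phi^pu(1-y^p)^+,\qquad Q=y^{1-p}P.
\]
On $\{y<1\}$, \eqref{grady} gives
\begin{align*}
\nabla P&=(1-y^p)(\phi^p\xi+p\phi^{p-1}u\nabla\phi)+p\phi^py^p(\xi-\zeta),\\
y^{p-1}\nabla Q&=\nabla P+(p-1)\phi^p(1-y^p)(\xi-\zeta).
\end{align*}
Hence, on this set,
\begin{multline*}
A(\nabla u)\cdot\nabla P-A(\nabla w)\cdot\nabla Q=p\phi^py^pM(\xi,\zeta)\\
+(1-y^p)\Big\{|\phi\xi|^p+pA(\phi\xi)\cdot u\nabla\phi-pA(\phi\zeta)\cdot(\phi\xi+u\nabla\phi)+(p-1)|\phi\zeta|^p\Big\}.
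\end{multline*}
By Young's inequality the expression in braces is at least $-\mathcal B_\phi$, where
\[
\mathcal B_\phi=|\phi\xi+u\nabla\phi|^p-|\phi\xi|^p-pA(\phi\xi)\cdot u\nabla\phi\ge0.
\]
We take $P$ in \eqref{sub} and $\lambda^{p-1}Q$ in \eqref{super}, and subtract. This yields
\[
\int_{\{w<u\}}\phi^p\left[pw^pM\Big(\frac{\nabla u}u,\frac{\nabla v}{v+\eps}\Big)+\Big(\frac b{(v+\eps)^{p-1}}-\frac a{u^{p-1}}\Big)(u^p-w^p)\right]\le\int_{D_\lambda}\mathcal B_\phi.
\]
Since $b\ge(v/u)^{p-1}a$ in $D_1$, the integrand on the left is bounded below by $-a^+u\phi^p\in L^1(\Omega)$. Fatou's lemma therefore allows us to let $\eps\to0$. The limit integrand is nonnegative by \eqref{ab1}, so Fatou's lemma applies again as $n\to\infty$. On the right, $\mathcal B_{\phi_n}$ converges in $L^1(\Omega)$ to $\mathcal B_{\eta(u)}=B(\eta(u),u\eta'(u))|\nabla u|^p$.
\end{proof}

The right-hand side of \eqref{pic} involves only the energy in $D_\lambda$, and it is quadratic in $\eta'$. This leads to the following criterion.

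\begin{lemma}\label{liouville}
Suppose that, for every $\lambda>1$,
\begin{equation}\label{testl}
\sum_{j\le0}\frac1{1+e_j^\lambda}=\sum_{j\ge0}\frac1{1+e_j^\lambda}=\infty.
\end{equation}
Then $u\le v$ a.e. in $\Omega$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Fix $\lambda>1$ and an integer $n\ge1$. Choose an integer $l>n$ so large that
\[
S_+=\sum_{n\le j<l}\frac1{1+e_j^\lambda}\ge n,\qquad S_-=\sum_{-l\le j<-n}\frac1{1+e_j^\lambda}\ge n.
\]
Let $\omega:\R\to[0,1]$ be the continuous function which equals $1$ on $[-n,n]$, vanishes outside $[-l,l]$, and is affine on each remaining interval $[j,j+1]$, with
\[
|\omega'|=\frac1{S_\pm(1+e_j^\lambda)}\le1
\]
according to the sign of $j$. Put $\eta(s)=\omega(\log_2s)^2$.

We have $B(s,h)\le C(s+|h|)^{p-2}h^2$. This follows from Taylor's formula if $|h|\le s/2$, and from $B\le C|h|^p$ otherwise. Consequently, where $\omega>0$,
\[
B(\eta,s\eta')=\omega^pB\Big(\omega,\frac{2\omega'}{\log2}\Big)\le C\omega^p(\omega+|\omega'|)^{p-2}|\omega'|^2\le C|\omega'|^2.
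\]
For $p<2$ the last step uses $\omega^{2p-2}\le1$. The right-hand side of \eqref{pic} is therefore at most $C(S_+^{-1}+S_-^{-1})\le 2C/n$. Both terms on the left are nonnegative. Letting $n\to\infty$, and then $\lambda\downarrow1$, we find
\begin{equation}\label{rigid}
\frac{\nabla u}u=\frac{\nabla v}v\qquad\text{and}\qquad\frac a{u^{p-1}}=\frac b{v^{p-1}}\qquad\text{a.e. in }D_1.
\end{equation}
By \eqref{ab1}, $u\le v$ at almost every $x$ for which $F(x,s)s^{1-p}$ is strictly decreasing. This settles the first alternative in (H).

\textbf{Step 2.} In the second alternative $b\ge0$. For $0\le\varphi\in C_c^1(\Omega)$ we test \eqref{super} with $\varphi^p\big((v+\eps)^{1-p}-(k+\eps)^{1-p}\big)^+$. H\"older's inequality gives
\[
\int_{\{v<k\}}\varphi^p\frac{|\nabla v|^p}{(v+\eps)^p}\le(p')^p\io|\nabla\varphi|^p,
\]
so $|\nabla v|/v\in L^p_{\rm loc}(\Omega)$. The functions
\[
z_k=\Big(1-\frac{v+1/k}{T_k(u)}\Big)^+\in\sobl
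\]
vanish outside $D_1$ and converge boundedly to $z=(1-v/u)^+$. By \eqref{rigid}, $|\nabla z_k|\le2|\nabla v|/v$ and $\nabla z_k\to0$ a.e. Hence $z$ is constant on each component of $\Omega$. By Step 1 it vanishes on a set of positive measure in each component, so $z=0$.
\end{proof}

The next lemma shows that the energy in $D_\lambda$ is controlled by the defect alone.

\begin{lemma}\label{energy}
Let $0\le\theta<p-1$ and $1\le\mu<\lambda$. There is $\Lambda\ge1$, depending only on $N,p,\theta,\mu,\lambda$, such that for every $t>0$
\[
\int_{D_\lambda\cap\{t<u\le2t\}}\big(|\nabla u|^p+|\nabla v|^p\big)\le\Lambda t\int_{D_\mu\cap\{\Lambda u>t\}}R_\theta(x,u).
\]
\end{lemma}

\begin{proof}
By (H), $\mu v$ is a supersolution, so we may assume $\mu=1$. Since $R_\theta$ is nonincreasing in $\theta$, we may also assume $\theta>(p-1)/2$. Set
\[
\delta=p-1-\theta,\qquad\beta=\frac\delta{p-1}\in(0,1),\qquad\nu=\frac\theta\delta>1,
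\]
and, for $y>0$,
\[
W(y)=\big((1-y^\delta)^+\big)^\nu,\qquad K(y)=y^\delta\big((1-y^\delta)^+\big)^{\nu-1}.
\]
Since $y^{-\theta}W(y)=((y^{-\delta}-1)^+)^\nu$, we have
\begin{equation}\label{Wid}
y^{p-1}\big(y^{-\theta}W(y)\big)'=W'(y)=-\frac{\theta K(y)}y,\qquad y^\delta W(y)\le K(y)\le1.
\end{equation}

\textbf{Step 1.} Fix $c>0$, and let $y_c,\zeta_c$ be defined as in \eqref{wy} with $w=(v^\beta+c^\beta)^{1/\beta}$. We claim that
\begin{equation}\label{claim}
\frac\theta2\io\frac{K(y_c)}uM(\nabla u,\zeta_c)\le\int_{D_1\cap\{u>c\}}R_\theta(x,u).
\end{equation}
We may suppose that the right-hand side is finite. For $k>c$, let $\eta$ be the cut-off which equals $1$ on $[c,k]$, vanishes outside $[c/2,2k]$, and is affine on $[c/2,c]$ and on $[k,2k]$. Let $\phi=\phi_n$ be given by \eqref{phin}. We use \eqref{wy} with
\[
\psi(s)=\big((s+\eps)^\beta+c^\beta\big)^{1/\beta},\qquad\eps>0.
\]
Note that $\{y<1\}\subset D_1\cap\{u>c\}$. Moreover, the function
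\[
\psi'(s)^{p-1}=\Big(\frac{\psi(s)}{s+\eps}\Big)^\theta=\Big(1+\frac{c^\beta}{(s+\eps)^\beta}\Big)^{\theta/\beta}
\]
is decreasing. Define
\[
P=\phi^pW(y),\qquad Q=\psi'(v)^{p-1}y^{-\theta}P=\Big(\frac u{v+\eps}\Big)^\theta P.
\]
Since $A(\nabla w)=\psi'(v)^{p-1}A(\nabla v)$ and $\psi'$ decreases,
\[
A(\nabla v)\cdot\nabla Q\le A(\nabla w)\cdot\nabla(y^{-\theta}P).
\]
Using \eqref{grady} and \eqref{Wid}, we obtain on $\{y<1\}$
\begin{align*}
A(\nabla u)\cdot\nabla P-A(\nabla v)\cdot\nabla Q
&\ge\theta\phi^p\frac{K(y)}uM(\xi,\zeta)+p\phi^{p-1}W(y)\big(A(\xi)-y^\delta A(\zeta)\big)\cdot\nabla\phi\\
&\ge\theta\phi^p\frac{K(y)}uM(\xi,\zeta)-CK(y)\phi^{p-1}M(\xi,\zeta)^{1/p'}|\nabla\phi|-C|\xi|^{p-1}|\nabla\phi|\\
&\ge\frac\theta2\phi^p\frac{K(y)}uM(\xi,\zeta)-Cu^{p-1}|\nabla\phi|^p-C|\xi|^{p-1}|\nabla\phi|.
\end{align*}
The second line uses \eqref{M2}, and the third uses Young's inequality. Taking $P$ in \eqref{sub} and $Q$ in \eqref{super}, we get
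\[
\io\phi^p\left[\frac\theta2\frac{K(y)}uM(\xi,\zeta)+\Big(\Big(\frac u{v+\eps}\Big)^\theta b-a\Big)W(y)\right]
\le C\int_{\{u>c\}}\big(u^{p-1}|\nabla\phi|^p+|\nabla u|^{p-1}|\nabla\phi|\big).
\]
In $D_1$ we have $b\ge(v/u)^{p-1}a$ and $(u/(v+\eps))^\theta(v/u)^{p-1}\le1$. Hence the integrand on the left is bounded below by $-a^+\phi^p\in L^1(\Omega)$. We let $\eps\to0$ by Fatou's lemma, apply \eqref{ab2}, and then let $n\to\infty$. The result is
\[
\frac\theta2\io\eta(u)^p\frac{K(y_c)}uM(\nabla u,\zeta_c)\le\int_{D_1\cap\{u>c\}}R_\theta(x,u)+\frac Ck\int_{\{k<u<2k\}}|\nabla u|^p.
\]
Letting $k\to\infty$ and using \eqref{ren}, we obtain \eqref{claim}.

\textbf{Step 2.} We apply \eqref{claim} with two values of $c$. Let $\tau=1-\lambda^{-\beta}$, define $c_1,c_2$ by $c_i^\beta=i\tau t^\beta/4$, and write $y_i,\zeta_i$ for $y_{c_i},\zeta_{c_i}$. Then
\[
y_i^\beta=\Big(\frac vu\Big)^\beta+\frac{i\tau}4\Big(\frac tu\Big)^\beta,\qquad y_i^\beta\zeta_i=\Big(\frac uv\Big)^{1-\beta}\nabla v.
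\]
On $E=D_\lambda\cap\{t<u\le2t\}$ it follows that
\[
\frac\tau8\le y_i^\beta\le1-\frac\tau2,\qquad y_2^\beta-y_1^\beta\ge\frac\tau8,\qquad|\zeta_i|\ge|\nabla v|.
\]
In particular $K(y_i)/u\ge1/(Ct)$ on $E$. Since $y_1^\beta\zeta_1=y_2^\beta\zeta_2$, we have
\[
(y_2^\beta-y_1^\beta)\nabla u=y_2^\beta(\nabla u-\zeta_2)-y_1^\beta(\nabla u-\zeta_1).
\]
So at almost every point of $E$, $|\nabla u-\zeta_i|\ge\tau|\nabla u|/16$ for at least one $i$. By \eqref{M1},
\[
|\nabla u|^p+|\nabla v|^p\le Ct\sum_{i=1}^2\frac{K(y_i)}uM(\nabla u,\zeta_i)\qquad\text{a.e. in }E.
\]
We integrate over $E$ and use \eqref{claim}, noting that $c_2>c_1=(\tau/4)^{1/\beta}t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Fix $\lambda>1$. Let $\Lambda$ be given by Lemma \ref{energy} with $\mu=1$, and let $l$ be an integer with $2^l\ge\Lambda$. Then $e_j^\lambda\le e_j(u)$ and $e_{j+l}^\lambda\le4^ld_j(u)$ for every $j$. Therefore
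\[
\frac1{1+\mathcal E_j(u)}\le\frac1{1+e_j^\lambda}+\frac{4^l}{1+e_{j+l}^\lambda}.
\]
Thus \eqref{test} implies \eqref{testl}, and Lemma \ref{liouville} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
By Lemma \ref{liouville}, it suffices to show that $\sup_je_j^\lambda<\infty$ for every $\lambda>1$. Constants in this proof do not depend on $t$ or $j$.

\textbf{Step 1.} Since $r>\max(1,N/p)$, there is $\kappa\in(r',\infty)$ such that $\sob$ embeds in $L^{p\kappa}(\Omega)$. Let $\eta_t(s)=(\min\{s-t,2t-s\})^+$. The Sobolev inequality for $\eta_t(u)$, together with \eqref{bc} and \eqref{ren}, gives for $t\ge1$
\[
t^p\,\big|\{5t/4<u\le7t/4\}\big|^{1/\kappa}\le C\int_{\{t<u<2t\}}|\nabla u|^p\le Ct.
\]
We sum these bounds on the measure along a geometric progression of ratio $7/5$. As $|\Omega|<\infty$, we get
\begin{equation}\label{weak}
|\{u>t\}|\le Ct^{-(p-1)\kappa}\qquad\text{for all }t>0.
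\end{equation}
In particular $u^{p-1}\in L^{r'}(\Omega)$. For $j\le0$, Lemma \ref{energy} and \eqref{defect} now give
\[
e_j^\lambda\le\Lambda^2\|g_0\|_{L^1(\Omega)}+\Lambda\|g_1u^{p-1}\|_{L^1(\Omega)}<\infty.
\]

\textbf{Step 2.} Call an exponent $\alpha\ge(p-1)\kappa$ \textit{good} if, for every $\lambda>1$,
\[
\sup_{t>0}\,t^\alpha\,|D_\lambda\cap\{u>t\}|<\infty.
\]
By \eqref{weak}, $(p-1)\kappa$ is good. Let $\alpha$ be good and let $1<\mu<\lambda$. Since $\alpha>(p-1)r'$, H\"older's inequality yields
\[
\int_{D_\mu\cap\{u>t\}}g_1u^{p-1}\le\|g_1\|_{L^r(\Omega)}\Big(\int_{D_\mu\cap\{u>t\}}u^{(p-1)r'}\Big)^{1/r'}\le Ct^{p-1-\alpha/r'}.
\]
Hence, by Lemma \ref{energy},
\begin{equation}\label{boot}
\int_{D_\lambda\cap\{t<u\le2t\}}\big(|\nabla u|^p+|\nabla v|^p\big)\le C\big(1+t^{p-\alpha/r'}\big).
\end{equation}
If $\alpha\ge pr'$, this bounds $e_j^\lambda$ for $j\ge0$, and the proof is complete.

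If $\alpha<pr'$, consider for $t\ge1$ the function $z=\min\{\eta_t(u),(u-\lambda v)^+\}$. It is unchanged if $u,v$ are replaced by $T_{2t}(u),T_{2t}(v)$, so it belongs to $\sobl$. It vanishes outside $D_\lambda\cap\{t<u<2t\}$, so \eqref{boot} gives $\io|\nabla z|^p\le Ct^{p-\alpha/r'}$. Since $0\le z\le\eta_t(u)\in\sob$, it follows that $z\in\sob$. Moreover $z\ge t/C$ on $D_{\lambda^2}\cap\{5t/4<u\le7t/4\}$. By the Sobolev inequality,
\[
\big|D_{\lambda^2}\cap\{5t/4<u\le7t/4\}\big|\le Ct^{-\alpha\kappa/r'}.
\]
Summing as in Step 1, and recalling that $\lambda>1$ is arbitrary, we see that $\alpha\kappa/r'$ is good. Since $\kappa/r'>1$, after finitely many steps we reach a good exponent $\alpha\ge pr'$.
\end{proof}

\section{Uniqueness and non-uniqueness for the model equation}\label{S3}

We now return to \eqref{model}, that is, to
\[
F(x,s)=f(x)s^{-\gamma}+g(x)s^q,
\]
where $f,g:\Omega\to[0,\infty)$ are measurable. In this section $\Omega$ is connected and $\gamma\ge0$ is arbitrary. Solutions are meant in the sense of Definition \ref{def}.

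\begin{theorem}\label{modelthm}
Assume one of the following:
\begin{itemize}
\item[(i)] $0\le q<p-1$ and $f+g\not\equiv0$;
\item[(ii)] $q=p-1$, $f\not\equiv0$, and $g\in L^r(\Omega)$ for some $r>\max(1,N/p)$.
\end{itemize}
Then every subsolution of \eqref{model} lies below every supersolution. In particular, \eqref{model} has at most one solution.
\end{theorem}

The next result shows that \eqref{test} is optimal, already for the model equation. Since $2^{-j}d_j(u)$ is nonincreasing in $j$, we consider bounds $L_j$ with the same property.

\begin{theorem}\label{sharp}
Let $1<p<N$ and $q=p-1$. Let $(L_j)_{j\in\Z}$ be positive numbers such that $2^{-j}L_j$ is nonincreasing and at least one of the series
\begin{equation}\label{Lseries}
\sum_{j\le0}\frac1{1+L_j},\qquad\sum_{j\ge0}\frac1{1+L_j}
\end{equation}
converges. Then there are nonnegative $f\in L^1(\Omega)$ and $g\in\lloc$, with $f\not\equiv0$, for which \eqref{model} has two solutions $v<u$ satisfying
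\[
\max\{e_j(u),d_j(u),e_j(v),d_j(v)\}\le L_j\qquad\text{for all }j\in\Z\text{ and }\theta\in[0,p-1).
\]
If $\Omega$ is a ball, one can take $f>0$ a.e., so that \eqref{introbo} holds.
\end{theorem}

Together, Theorems \ref{comparison} and \ref{sharp} give a characterization. For $1<p<N$ and $2^{-j}L_j$ nonincreasing, \textit{uniqueness in the class $\{\mathcal E_j\le L_j\text{ for all }j\}$ holds for every $F$ satisfying {\rm(H)} if and only if both series in \eqref{Lseries} diverge.} The same is true with $e_j$ or $d_j$ in place of $\mathcal E_j$.

The range of $r$ in Theorems \ref{uncond} and \ref{modelthm} cannot be enlarged either.

\begin{theorem}\label{endpoint}
Let $1<p<N$ and $q=p-1$, and let $\Omega$ be the unit ball. There are $0<f\in L^1(\Omega)$ and $0\le g\in L^{N/p}(\Omega)$ for which \eqref{model} has two distinct solutions.
\end{theorem}

\begin{remark}
For $0<\eps\le1$, apply Theorem \ref{sharp} with $L_j=2^j$ for $j\le4$ and $L_j=16(j/4)^{1+\eps}$ for $j\ge4$. For both solutions, the energy of the truncation at level $k$ is $O((\log k)^{2+\eps})$. So the exponent $2$ in \eqref{log2} is optimal for every $p\in(1,N)$. By \eqref{weak} and H\"older's inequality on each dyadic level set, both solutions also belong to $W^{1,s}_0(\Omega)$ for all $1\le s<p$.
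\end{remark}

\subsection{Proof of the results for the model equation}

\begin{proof}[Proof of Theorem \ref{modelthm}]
In both cases the second alternative of (H) holds. In case (i) we have $R_q=0$, and in case (ii) we have $R_0(x,s)\le g(x)s^{p-1}$. Theorem \ref{uncond} applies.
\end{proof}

From now on $1<p<N$ and $q=p-1$. The counterexamples are functions of a Green function $\Gamma$, that is, of a renormalized solution of $-\Delta_p\Gamma=\delta_{x_0}$ with zero boundary values, where $x_0\in\Omega$. Such a solution exists by \cite{dmop}. It is nonnegative and finite a.e., it satisfies $T_k(\Gamma)\in\sob$ for all $k$, and
\begin{equation}\label{green}
\io A(\nabla\Gamma)\cdot\nabla\varphi=c
\end{equation}
whenever $\varphi\in\sob\cap L^\infty(\Omega)$ equals a constant $c$ a.e. on some set $\{\Gamma>k\}$. Each $T_k(\Gamma)$ is a nontrivial nonnegative weak supersolution of the $p$-Laplace equation. By the weak Harnack inequality \cite{tr}, $\Gamma$ is therefore locally bounded away from zero. Taking $\varphi=T_k(\Gamma)$ gives $\int_{\{\Gamma<k\}}|\nabla\Gamma|^p=k$, and hence
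\begin{equation}\label{coarea}
\io h(\Gamma)|\nabla\Gamma|^p=\int_0^\infty h(s)\,ds\qquad\text{for every Borel function }h\ge0.
\end{equation}
In a ball we take the radial Green function, whose gradient does not vanish. For the unit ball it is $\Gamma=c_{N,p}\big(|x|^{-\frac{N-p}{p-1}}-1\big)$.

\begin{lemma}\label{constr}
Let $m\in C^1(0,\infty)$ satisfy $m'<0$ and $m(t)\to0$ as $t\to\infty$. Assume that $1/(t^2m(t))$ is integrable near $0$ or near $\infty$. Define $u$ by
\begin{equation}\label{defu}
\int_0^{u(x)}m(s)^{-\frac1{p-1}}\,ds=\Gamma(x).
\end{equation}
Then there are nonnegative $f\in L^1(\Omega)$ and $g\in\lloc$, and a function $v<u$, such that $u$ and $v$ both solve \eqref{model}. For $w\in\{u,v\}$ and every $t>0$,
\begin{equation}\label{bounds}
\frac1t\int_{\{t<w\le2t\}}|\nabla w|^p\le m(t),\qquad\int_{\{w>t\}}F(x,w)\le m(t).
\end{equation}
Moreover, $f>0$ where $\nabla\Gamma\ne0$, and
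\begin{equation}\label{gbound}
g\le\frac{|m'(u)|}{m(u)}\,\frac{|\nabla u|^p}{u^{p-1}}.
\end{equation}
\end{lemma}

\begin{proof}
We look for $v$ in the form $V(u)$. As is usual for half-linear equations (see \cite{dr}), this leads to a Riccati equation.

\textbf{Step 1.} If $1/(t^2m)$ is integrable near $0$, put
\[
\sigma=1,\qquad I_t=(t,\infty),\qquad\rho(t)=\frac{m(t)}{1+m(t)}.
\]
Otherwise put
\[
\sigma=-1,\qquad I_t=(0,t),\qquad\rho(t)=\frac{t^2}{1+t^2}.
\]
In both cases $\rho\le\rho(t)$ on $I_t$, $\int_{I_t}|\rho'|=\rho(t)$, and
\[
C_1:=\int_0^\infty\frac{\rho(s)}{s^2m(s)}\,ds<\infty,\qquad\frac{\rho(t)}{tm(t)}\le C_1.
\]
To get the last inequality, restrict the integral to $(t,\infty)$ and use $m(s)\le m(t)$. In the second case use also $\arctan(1/t)\ge t/(1+t^2)$.

The function
\[
\Phi(z)=(p-1)(1+z)^{p'}-p(1+z)+1,\qquad|z|\le\tfrac12,
\]
is convex, with $\Phi(0)=\Phi'(0)=0$. So $0\le\Phi(z)\le C_0z^2$ for some $C_0\ge1$. Let $\eps=1/(2C_0C_1)$ and
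\[
S(t)=\min\Big\{\frac\eps2|\rho'(t)|,\ t|m'(t)|,\ t^{1-\gamma}e^{-t}\Big\}>0.
\]
For measurable $X$ with $0\le X\le\eps\rho$ we have $X/(tm)\le1/2$, and we define
\[
(\mathcal LX)(t)=\int_{I_t}\Big[m(s)\,\Phi\Big(\frac{\sigma X(s)}{s\,m(s)}\Big)+S(s)\Big]ds.
\]
The map $\mathcal L$ preserves order, and $0\le\mathcal LX\le C_0C_1\eps^2\rho+\eps\rho/2=\eps\rho$. Its iterates starting from $0$ therefore increase to a fixed point $X$, which is continuous and hence of class $C^1$. The function $z=\sigma X/(tm)$ satisfies
\begin{equation}\label{riccati}
(tmz)'=-m\Phi(z)-S,\qquad|z|\le\frac12,\qquad\int_0^\infty\frac{|z(t)|}t\,dt\le\eps C_1.
\end{equation}

\textbf{Step 2.} Define
\[
Y(t)=c\exp\int_0^t\frac{(1+z(s))^{\frac1{p-1}}-1}s\,ds,\qquad V(t)=tY(t).
\]
By \eqref{riccati}, $Y$ lies between two positive constants. We fix $c>0$ so that $Y^{p-1}\le1/3$. Then $V(t)<t$ and $V'=Y(1+z)^{1/(p-1)}>0$, so $V$ is an increasing diffeomorphism of $(0,\infty)$. Let
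\[
\tilde m=m(V')^{p-1}=Y^{p-1}m(1+z)\le m.
\]
Differentiating and using \eqref{riccati}, we find
\begin{equation}\label{mtilde}
\tilde m'=Y^{p-1}\Big[m'+\frac{(tmz)'+m\Phi(z)}t\Big]=-Y^{p-1}\Big(|m'|+\frac St\Big).
\end{equation}

\textbf{Step 3.} By \eqref{defu}, $u=U(\Gamma)$, where $U$ is an increasing diffeomorphism of $(0,\infty)$ with $U'=m(U)^{1/(p-1)}$. Put $v=V(u)$ and $J=U'(\Gamma)|\nabla\Gamma|^p$. Both $u$ and $v$ are locally bounded away from zero, belong to $\mathcal T(\Omega)$, and satisfy \eqref{bc}. Moreover,
\[
A(\nabla u)=m(u)A(\nabla\Gamma),\qquad A(\nabla v)=\tilde m(u)A(\nabla\Gamma).
\]
Given a test function $\varphi$ for $u$, or equivalently for $v$, we insert $m(u)\varphi$ and $\tilde m(u)\varphi$ in \eqref{green}. This shows that \eqref{sub} and \eqref{super} hold with equality for
\[
a=|m'(u)|J,\qquad b=|\tilde m'(u)|J.
\]
Writing $Y$ for $Y(u)=v/u$, we deduce from \eqref{mtilde} and $S\le t|m'|$ that
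\[
b-Y^{p-1}a=Y^{p-1}\frac{S(u)}uJ\ge0,\qquad b\le2Y^{p-1}a\le a.
\]
By \eqref{coarea}, $\io h(u)J=\int_0^\infty h$ for every Borel $h\ge0$. Consequently
\[
\int_{\{v>t\}}b\le\int_{\{u>t\}}a=m(t),
\]
and in particular $a,b\in\lloc$. Since $|\nabla u|^p=m(u)J$ and $|\nabla v|^p=\tilde m(u)V'(u)J$, we also have
\[
\int_{\{t<u\le2t\}}|\nabla u|^p=\int_t^{2t}m(s)\,ds,\qquad\int_{\{t<v\le2t\}}|\nabla v|^p=\int_t^{2t}\tilde m(V^{-1}(s))\,ds.
\]
Both quantities are at most $tm(t)$. Hence $u$ and $v$ satisfy \eqref{ren}.

Finally, set
\[
f=u^\gamma\,\frac{b-Y^{p-1}a}{Y^{-\gamma}-Y^{p-1}}\ge0,\qquad g=u^{1-p}\,\frac{Y^{-\gamma}a-b}{Y^{-\gamma}-Y^{p-1}}\ge0.
\]
Then $F(x,u)=a$ and $F(x,v)=b$, so $u$ and $v$ are solutions and \eqref{bounds} holds. We have $f>0$ where $J>0$, and $f\le u^{\gamma-1}S(u)J\le e^{-u}J\in L^1(\Omega)$. Also $g\le au^{1-p}$, which gives \eqref{gbound} and $g\in\lloc$.
\end{proof}

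\begin{proof}[Proof of Theorem \ref{sharp}]
On the half-line of indices where the series in \eqref{Lseries} converges, $L_j\to\infty$, so $\sum1/L_j<\infty$ there. Choose a strictly decreasing sequence $(\tau_j)_{j\in\Z}$ in $(0,1)$ which tends to $0$ as $j\to+\infty$, so slowly that $\sum1/(\tau_jL_j)$ still converges on that half-line. The numbers $\tau_j2^{-j}L_j$ decrease strictly to $0$. Hence there is $m\in C^1(0,\infty)$ with $m'<0$ and $m(2^j)=\tau_j2^{-j}L_j$. Since
\[
\int_{2^{j-1}}^{2^j}\frac{dt}{t^2m(t)}\le\frac1{\tau_jL_j},
\]
Lemma \ref{constr} applies. The required bounds follow from \eqref{bounds} with $t=2^j$, because $R_\theta\le F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
We apply Lemma \ref{constr} with $m(t)=1/\log(e+t^p)$. By \eqref{gbound} and \eqref{defu},
\[
g\le\frac{p\,|\nabla u|^p}{(e+u^p)\log(e+u^p)},\qquad|\nabla u|=m(u)^{\frac1{p-1}}|\nabla\Gamma|.
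\]
Thus $g$ is bounded outside every neighbourhood of the origin. Since $m$ decreases, \eqref{defu} gives $\Gamma\le u\,m(u)^{-1/(p-1)}$. For small $|x|$ this implies
\[
\frac{|\nabla u|}u\le\frac{|\nabla\Gamma|}\Gamma\le\frac C{|x|},\qquad\log u\ge\frac1C\log\frac1{|x|}.
\]
Hence $g\le C|x|^{-p}/\log(1/|x|)$ near the origin. As $N/p>1$, it follows that $g\in L^{N/p}(\Omega)$.
\end{proof}

\subsection{A concluding remark}

The proofs of Section \ref{S2} do not depend on the norm being Euclidean. Let $H$ be a norm on $\R^N$ such that $H^p$ is strictly convex and of class $C^1$, and put $A=\frac1p\nabla H^p$. Then $A$ is continuous, strictly monotone and $(p-1)$-homogeneous, with $A(\xi)\cdot\xi=H(\xi)^p$. In particular \eqref{M1} and \eqref{M2} hold. Lemma \ref{picone} holds with $H^p$ in place of $|\cdot|^p$, once Young's inequality is replaced by the convexity inequality
\[
pA(\zeta)\cdot\xi\le H(\xi)^p+(p-1)H(\zeta)^p.
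\]
In the other proofs only the constants change. Therefore Theorems \ref{comparison}, \ref{uncond} and \ref{modelthm} hold for the Finsler $p$-Laplacian, and they extend \cite[Theorem 1.1]{eov} to solutions of infinite energy.

\end{document}
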